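# The critical probability for confetti percolation with heavy-tailed or asymmetric leaves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study confetti percolation with random leaves, each a topological disk with rectifiable boundary. We prove that the critical probability is $1/2$ if the law of the leaves has the symmetries of the square and their diameter has a finite second moment. For disks of random radius, this covers every radius distribution for which the model exists. No weaker moment condition suffices: there are well-defined models with rectangular leaves and critical probability $1$. If the diameter has all exponential moments, and in particular for any fixed shape, the critical probability is $1/2$ without any symmetry. The proof starts from a coupling that reduces the supercritical model to a layer of leaves of finite depth.

## 1. Introduction and statement of results

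Leaves of random shapes and sizes lie in an infinitely deep pile on the plane. Each is black with probability $p$ and white otherwise. We look at the pile from above and ask whether the black region contains an unbounded curve.

To make this precise, call a compact subset of $\mathbb R^2$ a *shape* if it is homeomorphic to the closed disk and its boundary is rectifiable. Let $K$ be a random shape with law $\mu$ and diameter $D$. We assume throughout that

$$\mathbb E\big[\operatorname{area}(K)+\operatorname{length}(\partial K)\big]<\infty, \tag{1.1}$$

which ensures that the model is well defined. Take a Poisson process of triples $(x,t,K)$, with $x\in\mathbb R^2$ and $t>0$, of intensity $dx\,dt\,\mu(dK)$. Such a triple is a *leaf* $x+K$ at *depth* $t$. Independently, each leaf is black with probability $p$ and white with probability $1-p$. A point of the plane gets the colour of its *top leaf*, the leaf of least depth containing it.

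*Percolation* is the event that some unbounded curve consists of black points, and $p_c=\inf\{p:\mathbb P_p(\text{percolation})>0\}$. We call $K$ *symmetric* if its law is invariant under rotation by $\pi/2$ and reflection in the coordinate axes.

**Theorem 1.1.** *Suppose that at least one of the following holds:*

* **(a)** *$K$ is symmetric and $\mathbb E D^2<\infty$;*
* **(b)** *$\mathbb E e^{cD}<\infty$ for every $c>0$.*

*Then percolation has probability one for $p>1/2$ and probability zero for $p\le 1/2$. In particular $p_c=1/2$.*

The moment condition in (a) cannot be weakened, even for convex leaves.

**Theorem 1.2.** *Let $\varphi:(0,\infty)\to[0,\infty)$ satisfy $\liminf_{r\to\infty}\varphi(r)/r^2=0$. There is a symmetric random rectangle $K$ satisfying (1.1) and $\mathbb E\varphi(D)<\infty$ for which $p_c=1$.*

Benjamini and Schramm [3] asked whether $p_c=1/2$ for unit disks. Hirsch [10] proved this for squares. Müller [16] proved it for disks, and for fixed symmetric shapes satisfying some further axioms. Ghosh and Roy [7] allowed squares of bounded random size. Last, Peccati and Yogeshwaran [12] treated bounded symmetric random grains, and proved sharpness of the phase transition for bounded grains in every dimension. For unbounded leaves, Ahlberg, Tassion and Teixeira [1, Section 8.2] treated disks whose radii have light tails.

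Part (a) takes these results to the optimal moment condition. For example, let $K=\rho S$, with $S$ a fixed symmetric shape and $\rho$ random. If $\mathbb E\rho^2=\infty$, then a given point almost surely has no top leaf. So $p_c=1/2$ whenever this model exists. Part (b) requires neither symmetry nor boundedness. It applies to every fixed shape, which answers Hirsch's question about general shapes within our class. (For bounded leaves, the inequality $p_c\le1/2$ can also be deduced from the sharpness theorem of [12].)

Theorem 1.2 shows that self-duality alone does not force $p_c=1/2$. We expect that symmetry can be dropped from (a), but we have not proved this. Section 7 identifies the missing estimate.

**Overview of the paper and the main ideas in the proof.** Covering a box of side $s$ takes a pile of depth of order $\log s$. If only $\mathbb ED^2<\infty$ is known, so deep a pile may contain many leaves as large as the box. In Section 3 we remove this difficulty. We show that for $p>1/2$ one can discard all leaves below a *fixed* depth, paint the uncovered points white, and still dominate the full model at $1/2$.

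Section 4 gives two estimates at $p=1/2$. One comes from the crossing theorem of Köhler-Schindler and Tassion [11]. The other adapts an argument of Glazman, Harel and Zelesko [8].

In Section 5 we turn these estimates into summable bounds on the failure of crossings. We use the decision-tree method of Duminil-Copin, Raoufi and Tassion [6], applied to confetti in [7, 12], in a form whose constants do not depend on the leaves. We then renormalise, following the work of Gouéré [9] and Penrose [18] on the Boolean model (see also [2]). Section 6 proves Theorem 1.1 and Section 7 proves Theorem 1.2. A topological lemma is proved in Appendix A.

## 2. Notation and preliminaries

We write $|\cdot|$ for the supremum norm and $\Lambda_s=[-s,s]^2$. Translating each shape does not change the law of the pile, so we assume $0\in K$. We call $x$ the *position* of the leaf $x+K$. We also allow $\mu$ to have total mass less than one, since multiplying $\mu$ by a constant only rescales depths.

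By (1.1), only finitely many leaves of bounded depth meet any bounded set. A leaf of diameter $D$ that meets $\Lambda_s$ has its position in $\Lambda_{s+D}$. Hence, for $I\subseteq(0,\infty)$,

$$\mathbb P\big(\text{a leaf of depth}\le T\text{ and diameter in }I\text{ meets }\Lambda_s\big)\le T\,\mathbb E\big[(2s+2D)^2;\,D\in I\big]. \tag{2.1}$$

Since shapes have interior points, we can fix $a,r_0>0$ and $w\in\mathbb Q^2$ such that the set of shapes with $K\supseteq w+\Lambda_a$ and $D\le r_0$ has positive measure. The squares $a(z+[0,1)^2)$, $z\in\mathbb Z^2$, are called *tiles*. A leaf $x+K$ *belongs to* the tile $Q$ if $K$ is such a shape and $x+w\in Q$. It then covers $\overline Q$.

The leaves belonging to different tiles form independent Poisson processes, each with the same rate $\beta>0$ per unit depth. In particular, every bounded set is covered at some finite depth.

Besides $\mathbb P_p$ we use two truncated models.

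* Under $\mathbb P_p^T$, leaves of depth greater than $T$ are discarded and uncovered points are white.
* Under $\mathbb P_p^{T,r}$, leaves of diameter greater than $r$ are discarded as well.

One model *dominates* another if they can be coupled so that the black set of the first contains that of the second.

A *black path* is a polygonal path in the interior of the black set. White paths are defined likewise, and crossings and circuits are made of such paths. We write

$$A(r,R)=\{\text{a white path joins }\Lambda_r\text{ to }\partial\Lambda_R\}.$$

**Lemma 2.1.** *In each of the three models the following hold almost surely.*

1. *Every curve of black points lies in the closure of one component of the interior of the black set.*
2. *A given axis-parallel rectangle has either a black horizontal crossing or a white vertical crossing, but not both. The same holds with the colours exchanged.*

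We use the Mecke formula, ergodicity under translations, and three further facts about Poisson processes [13, Chapters 18–20]. Let $\Delta_yf$ denote the change in $f$ when the point $y$ is added.

* *Harris' inequality.* Events preserved by adding black leaves and deleting white ones are positively correlated.
* *The Poincaré inequality.* For a process of intensity $\nu$, $\operatorname{Var}f\le\int\mathbb E(\Delta_yf)^2\,\nu(dy)$.
* *Russo's formula.* If $f$ is bounded and depends on a set of leaves of finite intensity, then $\frac{d}{dp}\mathbb E_pf=\int\mathbb E_p[\Delta_{y,\mathrm{black}}f-\Delta_{y,\mathrm{white}}f]\,dy$. Here $dy=dx\,dt\,\mu(dK)$.

We also need two theorems. For the first with general coordinate spaces, see [6].

**Theorem 2.2** (OSSS inequality [17]). *Let $f$ be a $\{0,1\}$-valued function of independent random elements $X_1,\dots,X_m$. Suppose that an algorithm determines $f$ by revealing them one at a time, and reveals $X_i$ with probability $\delta_i$. Then*
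$$\operatorname{Var}f\le\sum_i\delta_i\,\mathbb P\big(f\text{ changes when }X_i\text{ is resampled}\big).$$

**Theorem 2.3** ([11, Theorem 1]). *Let $\mathcal C(m,n)$ be the event that $[-m,m]\times[-n,n]$ has an open horizontal crossing. There is an increasing homeomorphism $\psi$ of $[0,1]$ such that*
$$\mathbb P(\mathcal C(3n,n))\ge\psi\big(\mathbb P(\mathcal C(n,3n))\big)$$
*for all $n\ge1$ and every positively associated bond percolation on $\mathbb Z^2$ that is invariant under the symmetries of $\mathbb Z^2$.*

## 3. Reduction to finite depth

Clearly $\mathbb P_p$ dominates $\mathbb P_p^T$, and $\mathbb P_p^T$ increases with $p$. The next lemma gives a comparison in the other direction. Its proof pairs off unwanted events in two configurations, in the spirit of the couplings of Bollobás and Riordan [4].

**Lemma 3.1.** *Let $q>1/2$ and $T=\dfrac{\log 2}{\beta(q-1/2)}$. Then $\mathbb P_q^T$ dominates $\mathbb P_{1/2}$.*

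**Proof.** We construct configurations $\omega$ and $\omega'$ with parameters $1/2$ and $q$. They share a process of black leaves of rate $1/2$ and a process of white leaves of rate $1-q$. In addition, $\omega$ has extra white leaves and $\omega'$ has extra black leaves, both at rate $q-1/2$. We may couple the two extra processes as we please.

For a tile $Q$, let $\xi_Q$ and $\xi'_Q$ be the extra leaves of $\omega$ and $\omega'$ that belong to $Q$ and have depth at most $T$. Each is empty with probability $e^{-\beta T(q-1/2)}=1/2$. Couple them so that exactly one of them is empty. Do this independently for each tile, and sample all remaining extra leaves independently. Finally, discard the leaves of $\omega'$ deeper than $T$.

Let $z$ be black in $\omega$, with top leaf $L$, and let $Q$ be the tile containing $z$. Every white leaf of $\omega'$ is also a leaf of $\omega$.

If $L$ has depth at most $T$, then $L$ is a leaf of $\omega'$, and no white leaf of $\omega'$ covers $z$ above it. So $z$ is black in $\omega'$.

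Otherwise, no leaf of $\omega$ of depth at most $T$ covers $z$. Then $\xi_Q$ is empty, so $\xi'_Q$ is not. Hence in $\omega'$ the point $z$ is covered by a black leaf and by no white leaf. ∎

Leaves that belong to tiles have diameter at most $r_0$. So the same $T$ works for the restriction of $\mu$ to $\{D\le R\}$, for every $R\ge r_0$.

## 4. Circuits and arms when $p=1/2$

Neither result of this section needs a moment condition beyond (1.1).

**Proposition 4.1.** *There is $c_0>0$ such that, for every symmetric $K$ and every $s>0$, with $\mathbb P_{1/2}$-probability at least $c_0$ a black circuit in $\Lambda_{3s}\setminus\operatorname{int}\Lambda_s$ surrounds the origin.*

**Proof.** By Lemma 2.1 and symmetry, $\Lambda_s$ has a black horizontal crossing with probability $1/2$. Declare an edge of $(s/n)\mathbb Z^2$ open if it lies in the interior of the black set. By Harris' inequality, Theorem 2.3 applies to this percolation.

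A black crossing of $\Lambda_s$ is a compact subset of an open black set, so it yields an open lattice crossing for all large $n$. Thus $\mathbb P(\mathcal C(n,3n))\ge\mathbb P(\mathcal C(n,n))\ge1/3$ for large $n$. It follows that a $6s\times2s$ rectangle has a black crossing in the long direction with probability at least $\psi(1/3)$. Four such crossings contain the required circuit, so we can take $c_0=\psi(1/3)^4$. ∎

The next proposition is a continuum counterpart of the result of [8] on divide and colour models. Its proof combines their splitting into arcs with the counting argument of Burton and Keane [5].

**Proposition 4.2.** *For every $r>0$, $\lim_{R\to\infty}\mathbb P_{1/2}(A(r,R))=0$.*

**Proof.** Suppose not. By ergodicity, almost surely there is an $r$ such that $A(r,R)$ holds for all $R$.

*Six arms.* For $I\subseteq\partial\Lambda_r$, let $F(I)$ be the probability that, for some $R$, no white path in $\Lambda_R\setminus\operatorname{int}\Lambda_r$ joins $I$ to $\partial\Lambda_R$. Then $F(\partial\Lambda_r)\to0$ as $r\to\infty$. By Harris' inequality, $F(I\cup J)\ge F(I)F(J)$. Choose $\eta>0$ so that $\Lambda_\eta$ is entirely black with probability at least $1/3$. Then $F(I)\ge1/3$ for every arc $I$ of length at most $\eta$.

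Partition $\partial\Lambda_r$ into such arcs. Going around the boundary, gather consecutive arcs into groups, and close a group as soon as its value of $F$ is at most $1/12$. Every group, closed or not, has $F\ge1/36$. If fewer than six groups are closed, then $F(\partial\Lambda_r)\ge36^{-6}$.

So we can fix $r$ and six disjoint arcs $I_1,\dots,I_6$, in cyclic order, with $F(I_i)\le1/12$. By colour symmetry, the following holds with probability at least $1/2$. For every $R$, the arcs $I_1,I_3,I_5$ are joined to $\partial\Lambda_R$ by black paths, and $I_2,I_4,I_6$ by white paths, all in $\Lambda_R\setminus\operatorname{int}\Lambda_r$. By the Jordan curve theorem, any curve in this annulus that joins two of the black paths meets one of the white paths.

*Trifurcations.* Put $r'=r+a+r_0+1$ and let $n>r'$. Call $z$ a *trifurcation* if there are

* a compact path-connected set $H_z\subseteq z+\Lambda_{r'}$ of black points, and
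* three black paths from $H_z$ to $z+\partial\Lambda_{3n}$, each meeting $H_z$ only at its start,

such that no two of the paths are joined by a curve of black points in $(z+\Lambda_{3n})\setminus H_z$.

Choose $t>0$ so that, with probability at least $3/4$, no leaf of depth at most $t$ meets $\Lambda_{r'}$. Let $Z$ be the set of black leaves of depth at most $t$ that belong to tiles meeting $\Lambda_r$. They all lie in $\Lambda_{r'}$.

With probability at least $1/4$, the configuration with $Z$ removed has the six arms and has no leaf of depth at most $t$ meeting $\Lambda_{r'}$. Independently, with positive probability, $Z$ contains a leaf for every tile meeting $\Lambda_r$. When both events occur, the union $H_0$ of the leaves in $Z$ is black, is path-connected and contains $\Lambda_r$. Adding $Z$ changes no colour outside $H_0$. The three black arms, taken from their last visits to $H_0$, show that $0$ is a trifurcation. This event therefore has probability at least some $c>0$ independent of $n$.

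*Counting.* Consider the trifurcations in $3r'\mathbb Z^2\cap\Lambda_n$. Their expected number is at least $c'n^2$, and their sets $H_z$ are disjoint. Let $Y$ be the set of components of the black part of $\partial\Lambda_{2n}$.

Stop all the chosen paths when they reach $\partial\Lambda_{2n}$. Contract each $H_z$ and each element of $Y$ to a point. After erasing loops from each path, we obtain a finite graph in which each $H_z$ separates three elements of $Y$ from one another. Take a spanning forest and prune it until all its vertices of degree one lie in $Y$. Each $H_z$ still has degree at least three. Hence there are at most $\#Y$ trifurcations.

The colour is locally constant except at points on the boundary of their top leaf. For a segment $\sigma$ we have
$$\int\#\big((x+\partial K)\cap\sigma\big)\,dx\le\operatorname{length}(\sigma)\operatorname{length}(\partial K).$$
A given point is covered by no leaf of depth less than $t$ with probability $e^{-t\mathbb E\operatorname{area}(K)}$. By the Mecke formula, the expected number of points of $\partial\Lambda_{2n}$ on the boundary of their top leaf is at most $16n\,\mathbb E\operatorname{length}(\partial K)/\mathbb E\operatorname{area}(K)$. So $\mathbb E\,\#Y=O(n)$, a contradiction for large $n$. ∎

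## 5. Crossing probabilities when $p>1/2$

The aim of this section is the following criterion.

**Proposition 5.1.** *Suppose that $\mathbb ED^2<\infty$, and that $q\in(0,1)$ and $T$ satisfy:*

$(*)$ *For every $\varepsilon>0$ there is an integer $M\ge4$ such that, for every $\eta>0$, some $r>0$ satisfies*
$$\mathbb P_q^{T,r}\big(A(3r,Mr)\big)\le\varepsilon\qquad\text{and}\qquad\mathbb E[D^2;D>r]\le\eta .$$

*Then percolation occurs $\mathbb P_p^T$-almost surely for every $p\in(q,1)$.*

For given $T$ and $r$, put $\theta_m(p)=\mathbb P_p^{T,r}(A(3r,mr))$ for $m\ge4$, and $\theta_m=1$ for $0\le m\le3$. These quantities are non-increasing in $m$ and in $p$. Put $S_n=\sum_{m=0}^n\theta_m$. It is essential that the constants in the next two lemmas do not depend on $r$, $T$ or $\mu$.

**Lemma 5.2.** *For $n\ge4$ and $0<p<1$,*
$$-\theta_n'(p)\ge\frac{n}{8S_n(p)}\,\theta_n(p)\big(1-\theta_n(p)\big).$$

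**Proof.** By scaling we may take $r=1$. Let $f$ be the indicator of $A(3,n)$. For $u\in\mathbb Z^2$, let $X_u$ be the set of leaves with position in $u+[0,1)^2$. The $X_u$ are independent, and $f$ depends only on those with $|u|\le n+2$. To *examine* a square $z+[0,1]^2\subseteq\Lambda_n$, where $z\in\mathbb Z^2$, is to reveal all $X_u$ with $|u-z|\le2$. This determines the colours in a neighbourhood of the square.

Fix $k\in\{3,\dots,n\}$. First examine all squares that meet $\partial\Lambda_k$. Then, for as long as possible, examine a new square that meets a white path starting on $\partial\Lambda_k$ and contained in the squares already examined. At the end, every white path in $\Lambda_n$ that meets $\partial\Lambda_k$ lies in the examined squares. So $f$ is determined.

If $X_u$ is revealed, then $u+\Lambda_3$ meets $\partial\Lambda_k$ or is joined to it by a white path. This has probability at most $\theta_m$, where $m=\big|k-|u|\big|\le n$. Averaged over $k$, the probability of revealing $X_u$ is therefore at most $2S_n/(n-2)\le4S_n/n$.

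The probability that resampling $X_u$ changes $f$ equals $2\,\mathbb E\operatorname{Var}(f\mid X_v,\ v\ne u)$. By the Poincaré inequality, it is at most
$$2\int\mathbb E\big[\,|\Delta_{y,\mathrm{black}}f|+|\Delta_{y,\mathrm{white}}f|\,\big]\,dy,$$
where $y$ ranges over the possible leaves of $X_u$. Since $\Delta_{y,\mathrm{black}}f\le0\le\Delta_{y,\mathrm{white}}f$, Russo's formula shows that these bounds sum to $-2\theta_n'$. Theorem 2.2, averaged over $k$, gives $\theta_n(1-\theta_n)\le(4S_n/n)(-2\theta_n')$. ∎

We integrate this inequality by an iteration of the kind used by Menshikov [15].

**Lemma 5.3.** *For every $\delta>0$ there is an integer $N=N(\delta)$ with the following property. For all $M\ge4$ and $\gamma>0$ there is an integer $n=n(\delta,M,\gamma)\ge4$ such that, whenever $0<q<1-\delta$,*
$$\theta_M(q)\le1/N\quad\Longrightarrow\quad n\,\theta_n(q+\delta)\le\gamma .$$

**Proof.** Suppose that $\theta_M(q)\le1/N$, where $N\ge2$. For $p\ge q$ we have $S_{MN}(p)\le2M$ and $\theta_{MN}(p)\le1/2$. Lemma 5.2 gives $-(\log\theta_{MN})'\ge N/32$. Hence

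$$\theta_M(q)\le1/N\quad\Longrightarrow\quad\theta_{MN}(q+\delta)\le e^{-\delta N/32}. \tag{5.1}$$

Now choose $N\ge2$ with $\delta N\ge256\log N$, and put
$$N_j=N^{4^j},\qquad\delta_j=2^{-j-1}\delta,\qquad M_0=M,\qquad M_{j+1}=M_jN_j.$$
Since $N_j\ge8^jN$, we have $e^{-\delta_jN_j/32}\le1/N_{j+1}$. Applying (5.1) repeatedly gives $\theta_{M_j}(q+\delta_0+\dots+\delta_{j-1})\le1/N_j$. Since $M_j\le MN_j^{1/3}$, it follows that $M_j\theta_{M_j}(q+\delta)\le MN_j^{-2/3}$. Take $n=M_j$ with $j$ large. ∎

**Proof of Proposition 5.1.** Put $\pi(\ell)=\mathbb P_p^{T,\ell}(A(\ell,3\ell))$.

*A recursion.* A white path from $\Lambda_{10\ell}$ to $\partial\Lambda_{30\ell}$ passes within $\ell$ of one of the $80$ points of $\ell\mathbb Z^2$ on $\partial\Lambda_{10\ell}$. It also passes within $\ell$ of one of the $160$ such points on $\partial\Lambda_{20\ell}$. The translates of $A(\ell,3\ell)$ centred at these two points both occur, and they are independent under $\mathbb P_p^{T,\ell}$. By (2.1),

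$$\pi(10\ell)\le C_0\,\pi(\ell)^2+C_1T\,\mathbb E[D^2;\ \ell<D\le10\ell], \tag{5.2}$$

where $C_0=80\cdot160$ and $C_1=62^2$.

*The first scale.* Let $\delta=p-q$ and $N=N(\delta)$. Take $M$ from $(*)$ with $\varepsilon=1/N$, and let $n=n(\delta,M,1/(32C_0))$. Only now do we choose $r$. By $(*)$ we can arrange that $\theta_M(q)\le1/N$ and

$$\max\{C_1,(6n+2)^2\}\;T\,\mathbb E[D^2;D>r]\le\frac1{4C_0}. \tag{5.3}$$

Put $\ell_k=10^knr$. A white path from $\Lambda_{\ell_0}$ to $\partial\Lambda_{3\ell_0}$ realises a translate of $A(3r,nr)$ centred at one of the $8n$ points of $r\mathbb Z^2$ on $\partial\Lambda_{\ell_0}$. By (2.1), Lemma 5.3 and (5.3),
$$\pi(\ell_0)\le8n\,\theta_n(p)+(6n+2)^2\,T\,\mathbb E[D^2;D>r]\le\frac1{2C_0}.$$

Let $e_k$ be the last term of (5.2) for $\ell=\ell_k$. Then $\sum_ke_k\le1/(4C_0)$ by (5.3). By induction, $\pi(\ell_k)\le1/(2C_0)$ and $\pi(\ell_{k+1})\le\frac12\pi(\ell_k)+e_k$ for all $k$. Therefore $\sum_k\pi(\ell_k)<\infty$.

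*An unbounded curve.* Let $R_k=[0,100\ell_k]\times[0,10\ell_k]$ for even $k$, and $R_k=[0,10\ell_k]\times[0,100\ell_k]$ for odd $k$. If $R_k$ has no black crossing in the long direction, then a white path joins its long sides. Under $\mathbb P_p^{T,\ell_k}$ this has probability at most $101\,\pi(\ell_k)$.

Obtain all these truncated models from one configuration with law $\mathbb P_p^T$. By Borel–Cantelli, for all large $k$, the rectangle $R_k$ has a long black crossing once the leaves of diameter greater than $\ell_k$ are discarded.

A discarded leaf that meets $R_k$ has position $x$ with $|x|\le101D$. The expected number of leaves in the whole plane with depth at most $T$ and $|x|\le101D$ is $202^2\,T\,\mathbb ED^2<\infty$. So their diameters are almost surely bounded, and for large $k$ no discarded leaf meets $R_k$.

Thus all but finitely many $R_k$ have long black crossings in the original configuration. Consecutive crossings intersect, so their union contains an unbounded curve. ∎

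## 6. The proof of Theorem 1.1

Proposition 4.2, colour symmetry and Lemma 2.1 show that there is no percolation at $p=1/2$. By monotonicity there is none for $p<1/2$.

Now fix $1/2<q<p<1$, and take $T$ from Lemma 3.1. It suffices to prove that percolation occurs $\mathbb P_p^T$-almost surely.

**Case (a).** We verify $(*)$. Given $\varepsilon$, choose $J\ge1$ with $(1-c_0/2)^J\le\varepsilon$, and put $M=3\cdot5^J$. Consider the annuli $\Lambda_{3s}\setminus\operatorname{int}\Lambda_s$ with $s=3\cdot5^jr$ and $0\le j<J$.

By Proposition 4.1 and Lemma 3.1, each contains a black circuit around the origin with $\mathbb P_q^T$-probability at least $c_0$. By (2.1), discarding the leaves of diameter greater than $r$ changes this probability by at most $(2M+2)^2\,T\,\mathbb E[D^2;D>r]$. This is at most $c_0/2$ for large $r$.

The annuli are more than $r$ apart, so the circuits occur independently under $\mathbb P_q^{T,r}$. Any one of them prevents $A(3r,Mr)$. Hence $\mathbb P_q^{T,r}(A(3r,Mr))\le\varepsilon$ for all large $r$, which gives $(*)$. Proposition 5.1 completes the proof. ∎

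**Case (b).** Fix $p'\in(q,p)$. For $R\ge r_0$, apply Lemma 3.1 and Proposition 4.2 to the restriction of $\mu$ to $\{D\le R\}$. They show that this restriction satisfies $(*)$ with $r=R$. By Proposition 5.1,

$$\text{percolation occurs }\mathbb P_{p'}^{T,R}\text{-almost surely, for every }R\ge r_0. \tag{6.1}$$

It remains to restore the large leaves. We do so by a comparison with a product measure, in the spirit of [14]. Let $\omega$ have law $\mathbb P_p^T$, and let $R$ be a large integer. Call a leaf *small* if its diameter is at most $R$, and *large* otherwise. Constants $C$ below are absolute.

*Blocks.* For $j\ge0$ with $2^{j-1}<R$, and $u\in\mathbb Z^2$, the *block* $(j,u)$ consists of the small black leaves with position in $2^j(u+[0,1)^2)$ and diameter in $(2^{j-1},2^j]$. For $j=0$ we take all diameters up to $1$. The number of leaves in a block is Poisson with mean $p\lambda$, where $\lambda\le\lambda_*:=T(1+4\mathbb ED^2)$.

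Put $\varepsilon=e^{-\lambda_*}(1-p'/p)$, which does not depend on $R$. For $k\ge1$,
$$\int_{p'\lambda}^{p\lambda}e^{-s}s^{k-1}\,ds\ \ge\ \varepsilon\int_0^{p\lambda}s^{k-1}\,ds\ \ge\ \varepsilon\int_0^{p\lambda}e^{-s}s^{k-1}\,ds .$$
Dividing by $(k-1)!$ gives
$$\mathbb P(\mathrm{Po}(p'\lambda)\ge k)\le(1-\varepsilon)\,\mathbb P(\mathrm{Po}(p\lambda)\ge k).$$
So if each block is emptied independently with probability $\varepsilon$, the remaining small black leaves can be coupled to contain those of a configuration with law $\mathbb P_{p'}^{T,R}$.

*Large white leaves.* For $z\in\mathbb Z^2$ and an integer $n>R$, call $(z,n)$ *active* if $\omega$ has a white leaf with position in $z+[0,1)^2$ and diameter in $(n-1,n]$. Such a leaf lies in the interior of $z+\Lambda_{n+2}$. The pairs are active independently, each with probability at most $T\mu(D>n-1)$.

Let $B(z,n)$ be the set of blocks that could contain a leaf meeting $z+\partial\Lambda_{n+2}$. Since $2^j<2n$, at most $Cn2^{-j}$ of them have first index $j$. Enlarging $C$, we get $\#B(z,n)\le Cn$. Also, for each $n$, a given block lies in $B(z,n)$ for at most $Cn^2$ values of $z$.

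Let $U_0$ contain each block independently with probability $\varepsilon/2$. Let $U$ be the union of $U_0$ and the sets $B(z,n)$ over all active pairs. We claim that, for large $R$, every block $b$ and every finite set $W$ of other blocks satisfy

$$\mathbb P(b\in U\mid U\cap W)\le\varepsilon. \tag{6.2}$$

To see this, fix $(z,n)$ and $W'\subseteq W$, and write $B=B(z,n)$. The event $G=\{(U\cup B)\cap W=W'\}$ is independent of $U_0\cap B$ and of whether $(z,n)$ is active. Moreover, $G$ coincides with $\{U\cap W=W'\}$ when $(z,n)$ is active, and also when $B\subseteq U_0$. Hence
$$\mathbb P\big((z,n)\text{ active},\,U\cap W=W'\big)=\mathbb P\big((z,n)\text{ active}\big)\,\mathbb P(G)$$
and
$$\mathbb P(U\cap W=W')\ge(\varepsilon/2)^{\#B}\,\mathbb P(G).$$
Since $\{b\in U_0\}$ is independent of $U\cap W$, the left side of (6.2) is at most
$$\frac\varepsilon2+\sum_{n>R}Cn^2\,T\mu(D>n-1)\,(2/\varepsilon)^{Cn}.$$
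By (b), the sum tends to zero as $R\to\infty$. This proves (6.2).

*The coupling.* By (6.2), revealing the blocks one at a time, we can find $U'\supseteq U$ that contains each block independently with probability $\varepsilon$. The set $U$ is independent of the small leaves, so $U'$ can be taken independent of them too. We can therefore construct $\omega'$ with law $\mathbb P_{p'}^{T,R}$ such that

* every black leaf of $\omega'$ is a leaf of $\omega$ from a block outside $U'$;
* every small white leaf of $\omega$ is a leaf of $\omega'$.

For an active pair $(z,n)$, no black leaf of $\omega'$ meets $z+\partial\Lambda_{n+2}$, so this boundary is white in $\omega'$. The unbounded black curve in $\omega'$ given by (6.1) thus avoids all the squares $z+\Lambda_{n+2}$ with $(z,n)$ active. In particular it avoids every large white leaf of $\omega$. By the two properties above, it is black in $\omega$ as well. ∎

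## 7. Other confetti shapes

We now prove Theorem 1.2. The idea is to produce, along a sparse sequence of scales, the circuits of long thin grains familiar from ellipses percolation [19].

**Proof of Theorem 1.2.** Put $\ell_0=100$. Given $\ell_{k-1}$, put $b_k=2\ell_{k-1}$ and $t_k=1/(50b_k^2)$. We shall choose $\ell_k\ge\ell_{k-1}^2$ and set $m_k=1/(t_k\ell_k^2)$.

The measure $\mu$ gives mass $m_k/2$ to each of the two axis-parallel $\ell_k\times\sqrt{\ell_k}$ rectangles centred at the origin, for $k\ge1$. We call these *generation $k$*. Their diameter is $d_k=(\ell_k^2+\ell_k)^{1/2}$. By the assumption on $\varphi$, there are arbitrarily large choices of $\ell_k$ with

$$m_k\big(\ell_k^{3/2}+\varphi(d_k)\big)\le2^{-k}. \tag{7.1}$$

This ensures that $\mu$ has mass at most one, that (1.1) holds, and that $\mathbb E\varphi(D)<\infty$.

Call a leaf *shallow* if its depth is at most $t_k$. Consider three events.

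* $E_1$: every connected union of shallow leaves of generations below $k$ that meets $\Lambda_{\ell_k}$ has diameter less than $\sqrt{\ell_k}$.
* $E_2$: no shallow leaf of a generation above $k$ meets $\Lambda_{\ell_k}$.
* $E_3$: exactly four shallow leaves of generation $k$ meet $\Lambda_{\ell_k}$, and all four are white. Two are horizontal, with one centre in each of the boxes $[-\frac{\ell_k}{10},\frac{\ell_k}{10}]\times\pm[\frac{\ell_k}5,\frac{3\ell_k}{10}]$. Two are vertical, with one centre in each of the transposed boxes.

They depend on different generations, so they are independent.

For $E_1$, divide the plane into squares of side $b_k$. Call a square occupied if it contains the centre of a shallow leaf of an earlier generation. Squares are occupied independently, with probability at most $1/50$. These leaves have diameter at most $b_k$, so intersecting leaves have their centres in equal or touching squares.

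A self-avoiding chain of $h$ occupied squares starts at a given square with probability at most $(8/50)^h$. If $E_1$ fails, there is such a chain with $h$ at least of order $\sqrt{\ell_k}/b_k$, starting at one of $O(\ell_k^2)$ squares. We can therefore choose $\ell_k$ so large that both (7.1) and $\mathbb P(E_1)\ge1/2$ hold.

For $E_2$, since $t_k\le1$ and $\sqrt{\ell_j}\ge\ell_k$ for $j>k$,
$$\mathbb P(E_2^c)\le\sum_{j>k}m_j(\ell_j+2\ell_k)(\sqrt{\ell_j}+2\ell_k)\le9\sum_{j>k}m_j\ell_j^{3/2}\le9\cdot2^{-k}.$$

For $E_3$, recall that $t_km_k\ell_k^2=1$. The expected number of shallow leaves of generation $k$ meeting $\Lambda_{\ell_k}$ is at most $9$. Each of the four prescribed classes has expected size $(1-p)/100$. So $\mathbb P(E_3)\ge e^{-9}\big((1-p)/100\big)^4$.

Suppose that all three events occur. A point of one of the four rectangles is white unless it is covered by a shallow leaf of an earlier generation. By $E_1$, these leaves do not connect the long sides of any of the rectangles. So each rectangle has a white crossing in its long direction, and the four crossings surround $\Lambda_{\ell_k/10}$.

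For fixed $p<1$, the probability of this is at least some $c(p)>0$ for all large $k$. Hence the probability that an unbounded black curve meets $\Lambda_s$ is at most $1-c(p)$, for every $s$. Letting $s\to\infty$ and using ergodicity, we find that percolation has probability zero. ∎

We do not know whether $p_c=1/2$ for every $K$ with $\mathbb ED^2<\infty$. In case (a), symmetry was used only through Proposition 4.1. By Lemma 3.1 and (2.1), condition $(*)$, and with it $p_c=1/2$, would follow for any such $K$ from the estimate
$$\lim_{M\to\infty}\ \liminf_{r\to\infty}\ \mathbb P_{1/2}\big(A(3r,Mr)\big)=0 .$$
Proposition 4.2 gives this limit for each fixed $r$, but not the uniformity in $r$ that is needed.

## Appendix A. The proof of Lemma 2.1

Let $\gamma_1,\gamma_2$ be rectifiable Jordan curves, parametrised by arc length. The map $(s,u)\mapsto\gamma_1(s)-\gamma_2(u)$ is Lipschitz. By the area formula, almost every $x$ has finitely many preimages, and at each of them both curves are differentiable with linearly independent derivatives. So for almost every $x$, the curves $\gamma_1$ and $x+\gamma_2$ meet in finitely many points and cross at each of them. Rectifiable curves also have zero area.

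By the Mecke formula, almost surely any two leaf boundaries meet finitely often and cross wherever they meet, and no point lies on three boundaries. The same holds when the boundary of the given rectangle is added to the collection, and no leaf boundary passes through one of its corners.

Only finitely many leaves affect the colouring of a bounded set. Their boundaries therefore form a finite plane graph there, and the colour is constant on each face.

Near a point on one boundary there are two sectors. Near a point on the boundaries of $L$ and $L'$, with $L$ above $L'$, there are three monochromatic sectors: inside $L$, inside $L'$ but outside $L$, and outside both. In either case the sectors of each colour are consecutive.

Consequently, the common boundary of the two colours is a locally finite union of disjoint simple curves, each with black on one side and white on the other. The components of the interior of the black set thus have disjoint, locally finite closures, and these closures cover the black set. This proves the first assertion.

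The separating curves cross the boundary of the rectangle finitely often and avoid its corners. Following them through the rectangle, as in the usual argument for the game of Hex, gives exactly one of the two crossings in the second assertion. ∎
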